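# Microscopic theory of relaxation and hysteresis near Shapiro resonances in a driven spinor condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** A spin-1 condensate with a modulated Zeeman energy relaxes to phase-locked states and shows hysteresis near Shapiro resonances. These observations have so far been explained by a friction term added by hand. We derive the friction from the many-body Hamiltonian, to second order in the spin-dependent interaction. Symmetry fixes its dependence on population and phase and leaves two transport coefficients, given by Kubo formulas. One describes the conversion of thermal magnons into phonons and yields the resistively shunted model that fits the experiment. The other describes Landau damping and yields the relaxation law previously associated with a competing model. The chemical potential of the thermal magnons enters as a third dynamical variable. For weak damping and a dilute cloud with short memory, the locked state is stable at negative detuning and unstable at positive detuning. This holds for every resonance order, for strong driving, and for any ratio of the two coefficients. For weak driving, hysteresis persists even when the memory of the cloud exceeds the drive period.

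## I. Introduction

A Josephson junction locks to a periodic drive because it can dispose of energy. In superconductors a shunt resistance plays this role and gives rise to Shapiro steps [1,2]. A trapped atomic gas has no external resistor, so the friction needed for locking must come from the gas itself [3].

In a spin-1 condensate, the population $n_0$ of the $m_F=0$ state and the relative phase $\theta=\phi_{+1}+\phi_{-1}-2\phi_0$ obey Josephson-like equations [4]. Evrard *et al.* [5] modulated the quadratic Zeeman energy of a sodium condensate and observed relaxation to phase-locked states, with hysteresis. They compared two phenomenological dissipative models. The first (DM1), due to Liu *et al.* [6], is $\dot\theta|_{\rm diss}=\beta_1\dot n_0$. The second (DM2) is

$$\dot n_0|_{\rm diss}=-\beta_2\,n_0(1-n_0)\,\dot\theta .\tag{1}$$

Both fit the undriven data, but only DM2 fits the driven data. Whether such equations follow from first principles was left as an open question.

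Later theory treated the resonances beyond the single-mode approximation, without dissipation [7]. General kinetic theories of spinor gases exist [8,9], as does a stochastic Gross–Pitaevskii equation with a prescribed thermal reservoir [10]. To our knowledge, none has been reduced to a friction law for this problem. A fixed reservoir also misses a constraint: spin-independent collisions conserve the total population of each Zeeman state, cloud included.

In this article we derive the friction while respecting this constraint, and obtain the stability diagram from the resulting equations. The tools come from magnetism. We treat a weak anisotropy perturbatively, following Kubo and Tomita [11] and Mori [12], and arrive at an equation of Landau–Lifshitz–Bloch type [13]. A magnon chemical potential coupled to the order parameter by anisotropy appears in Ref. [14], and damping of nonuniform spin textures in Bose gases in Ref. [15].

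Section II presents the dissipative equation and Section III its secular form. Section IV treats the steady states and Section V the hysteresis. Derivations are in the appendices.

## II. Spin mixing in a partially condensed gas

### A. Hamiltonian and pseudo-spin

We set $\hbar=k_B=1$. After removal of the linear Zeeman term, the Hamiltonian is

$$H=H_0+\frac{g_s}{2}\int :\!\mathbf F^2\!:\;-\;q(t)\hat N_0 ,\tag{2}$$

where $\mathbf F$ is the spin density and $g_s>0$. The term $H_0$ contains the kinetic energy, the trap and the spin-independent interaction $g_n$. For $g_s=0$, $\hat N_0$ is conserved at any temperature and for any $q(t)$. All relaxation of $N_0$ must therefore involve $g_s$.

Let $\psi_{s,a}=(\psi_{+1}\pm\psi_{-1})/\sqrt2$. We use the pseudo-spin [16] $\hat{\mathbf L}=\int\boldsymbol\ell$, with

$$\ell_x+i\ell_y=\psi_0^\dagger\psi_s,\qquad \ell_z=\tfrac12(\psi_0^\dagger\psi_0-\psi_s^\dagger\psi_s).$$

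Then $F_x=2\ell_x$, $F_y=i(\psi_0^\dagger\psi_a-\psi_a^\dagger\psi_0)$ and $F_z=\psi_s^\dagger\psi_a+\psi_a^\dagger\psi_s$. Hence

$$\frac{g_s}{2}\int:\!\mathbf F^2\!:\;=V+g_s\!\int\psi_a^\dagger\psi_a(\psi_0^\dagger\psi_0+\psi_s^\dagger\psi_s)+\frac{g_s}{2}\int\big[\psi_a^{\dagger2}(\psi_s^2-\psi_0^2)+{\rm h.c.}\big],\tag{3}$$

with $V=2g_s\int:\!\ell_x^2\!:$. The second term commutes with $\hat{\mathbf L}$, and we absorb it in $H_0$. The third is off resonance under assumption (ii) below. Without it $\hat N_a$ is conserved and, up to a conserved term,

$$H=H_0+V-q(t)\hat L_z .$$

This describes an isotropic ferromagnet with a weak uniaxial anisotropy in a transverse field.

As in Ref. [5], the magnetization is zero. We take the state symmetric under $m_F\to-m_F$ and write $\langle\hat{\mathbf L}\rangle=L\mathbf s$, where

$$\mathbf s=(x,y,z)=\big(\sqrt\sigma\cos\tfrac\theta2,\ \sqrt\sigma\sin\tfrac\theta2,\ z\big),\qquad z=2n_0-1,\qquad \sigma=1-z^2 .\tag{4}$$

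Here $n_0$ refers to the condensate.

Excitations with pseudo-spin along $\mathbf s$ are phonons, and those with the opposite pseudo-spin are magnons. Each magnon lowers $L$ by one, so $H_0$ conserves their number. We denote their chemical potential by $-h$ and set $\chi=\partial L/\partial h>0$.

The mean anisotropy energy is $Kx^2$ plus a term independent of $\mathbf s$. We define

$$U=K/L,\qquad p=\partial\ln K/\partial\ln L .\tag{5}$$

For a pure condensate, $L=N/2$ and $U$ is the usual spin interaction energy $U_s$. Appendix A4 estimates $p$ to lie between 1 and 3.

### B. Regime of validity

Let $q_0$ be the mean of $q(t)$, $\omega$ the drive frequency, and $\tau_c$ the correlation time of the cloud. We make three assumptions.

**(i) Weak spin interaction.** We have $U\ll q_0$ and $U\tau_c\ll1$, so collisions keep the gas near equilibrium at given $\mathbf L$. The temperature $T\gg q,\omega$ is held fixed by a spin-independent process such as evaporation.

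**(ii) Single-mode regime with a dilute cloud.** Both $q$ and $\omega$ are small compared with the energy of the lowest nonuniform magnon. We keep the spin-dependent interaction to second order in the uncondensed fields. Terms that create two magnons then cannot conserve energy and are dropped.

**(iii) Short memory.** We have $q\tau_c,\ \omega\tau_c\ll1$, as a friction law local in time requires. Section IV B removes this assumption for weak driving.

The derivation is a linear-response calculation under these assumptions.

### C. The dissipative equation of motion

Our central result, derived in Appendix A, is

$$\boxed{\ \frac{d\mathbf L}{dt}=\mathbf L\times\big(q\,\mathbf e_z-2Ux\,\mathbf e_x\big)+\Lambda\,\big(q\,\mathbf e_z-h\,\mathbf s\big)\ }\tag{6}$$

where, with $\mathbf w=\mathbf e_x\times\mathbf s$,

$$\Lambda=\Gamma_1x^2\,(1-\mathbf e_x\mathbf e_x^{\mathsf T})+\big[\Gamma_1+4(\Gamma_0-\Gamma_1)x^2\big]\,\mathbf w\mathbf w^{\mathsf T}.\tag{7}$$

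The first term of Eq. (6) gives the known spin-mixing equations [4]. The second is the friction. We have omitted small reversible corrections, which cause no damping (Appendix A3).

The two coefficients are non-negative and of order $g_s^2$. In an orthonormal frame with axis 3 along $\mathbf s$,

$$\Gamma_j=\int_0^\infty\! d\tau\,\big(\delta X_j(\tau);\delta X_j\big),\qquad X_0=g_s\!\int\!:\!2\ell_3^2-\ell_1^2-\ell_2^2\!:\,,\qquad X_1=4g_s\!\int\!:\!\ell_1\ell_3\!:\,.\tag{8}$$

The bracket is the Kubo correlation function of the undriven gas with Hamiltonian $H_0$. The symbol $\delta$ removes the mean value and the projection on conserved quantities.

The coefficient $\Gamma_0$ describes Landau damping: the oscillating mean field scatters quasiparticles without changing their spin. The coefficient $\Gamma_1$ describes the conversion of magnons into phonons and back. We set $\beta_{\rm L}=\Gamma_0/2L$ and $\beta_2=\Gamma_1/2L$. Bogoliubov theory gives

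$$\beta_2=\frac{2\pi}{NT}\sum_{ij}|M_{ij}|^2f_j(1+f_j)\,\delta(E_i-\varepsilon_j).\tag{9}$$

Here $E_i$ and $\varepsilon_j$ are phonon and magnon energies, and $f_j$ is the Bose occupation. The amplitude $M_{ij}$ is given in Eq. (A4). This expression has no adjustable parameter.

### D. Relaxation without driving

For constant $q$, averaging Eq. (6) over one turn of $\theta$ gives (Appendix B)

$$L\dot z=\frac{q\sigma}{2}(\Gamma_1+\Gamma_0\sigma)-\frac38\Gamma_1hz\sigma^2,\qquad \dot L=\Gamma_1\sigma\Big[\frac{qz}{2}-\frac h8(1+3z^2)\Big].\tag{10}$$

For $h=0$, the conversion term is $\dot n_0=2\beta_2q\,n_0(1-n_0)$. Since $\dot\theta\simeq-2q$, this is DM2, with its constant now given by Eq. (9).

A dilute cloud has $\chi q\ll L$, so $h$ adjusts quickly to $4qz/(1+3z^2)$. The relaxation law is then

$$\dot n_0=2q\,n_0(1-n_0)\left[\beta_2\,\frac{1+3z^4}{1+3z^2}+4\beta_{\rm L}\,n_0(1-n_0)\right].\tag{11}$$

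The factor multiplying $\beta_2$ lies between $2/3$ and $1$. The conversion channel is therefore close to DM2 at all populations, and coincides with it as $n_0\to1$.

The Landau channel gives $\dot n_0\propto n_0^2(1-n_0)^2$, which is the undriven law of DM1. Both laws fitted in Ref. [5] thus have a microscopic counterpart. DM1 itself does not, because it has no dissipative population current, whereas both channels in Eq. (7) carry one.

## III. Non-linear Shapiro resonances

We take $q(t)=q_0-\Delta q\cos\omega t$ near the resonance of order $k\ge1$. The detuning is $\delta=2q_0-k\omega$ and the modulation index is $\eta=2\Delta q/\omega$. The secular phase $\phi$ is defined by $\theta=\phi-k\omega t+\eta\sin\omega t$.

With $\kappa=J_k(\eta)$ and $\kappa'=J_{2k}(2\eta)$, let

$$A(\phi)=\frac{1+\kappa\cos\phi}{2},\qquad B(\phi)=\frac{3+4\kappa\cos\phi+\kappa'\cos2\phi}{8}.\tag{12}$$

Averaging Eq. (6) over the drive period gives (Appendix B)

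$$\dot z=\kappa U\sigma\sin\phi+\frac{\sigma}{L}\Big[\frac{q_0}{2}(\Gamma_1+\Gamma_0\sigma)-\Gamma_1hz\sigma B\Big],\tag{13a}$$

$$\dot\phi=-\delta-4UzA+\frac{\Gamma_1h\sigma}{L}\,\frac{dB}{d\phi},\tag{13b}$$

$$\dot L=\Gamma_1\sigma\Big[\frac{q_0z}{2}-h\,(A-\sigma B)\Big].\tag{13c}$$

Corrections are of relative order $U/q_0$ and $\delta/q_0$. For $\Gamma_0=\Gamma_1=0$ we recover the conservative secular equations of Ref. [5].

The system has three variables, against two for DM2. The cloud acts back on the condensate through $h(L)$ and $U(L)$, at the same order as the direct friction. The stability analysis of DM2 therefore does not carry over.

## IV. Long-time relaxation and steady state

### A. Fixed points and their stability

We suppose that $\Gamma_1>0$ and

$$0<\eta\le k,\qquad 0\le p\le6,\qquad 4|p-1|\,\chi q_0<(1-\kappa')L .\tag{14}$$

The first condition covers modulation amplitudes up to $\Delta q\simeq q_0$. It implies $0<\kappa,\kappa'<1$, because the first positive zero of $J_n$ exceeds $n$. The last condition says that the cloud is dilute. We work at weak damping, $\Gamma_0,\Gamma_1\to0$ at a fixed but arbitrary ratio.

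The stationary states are the poles $S_1$ ($z=1$) and $S_0$ ($z=-1$), and two locked states $S_\pm$ near $\phi=0$ and $\phi=\pi$. The locked states lie at $z=-\delta/\delta_\pm$, with $\delta_\pm=2U(1\pm\kappa)$. Appendix C proves the following diagram for Eqs. (13).

| | $\delta<-\delta_+$ | $-\delta_+<\delta<-\delta_-$ | $-\delta_-<\delta<0$ | $0<\delta<\delta_+$ | $\delta>\delta_+$ |
|---|---|---|---|---|---|
| $S_1$ | stable | unstable | stable | stable | stable |
| $S_+$ | absent | stable | stable | unstable | absent |

The states $S_0$ and $S_-$ are always unstable. This is the diagram that accounts for the measurements of Ref. [5]. It now follows from the Hamiltonian (2), whatever the values of $k$ and $\Gamma_0/\Gamma_1$.

The theory also predicts properties of $S_+$ that differ from DM2. Let

$$r=\frac{B(0)}{A(0)}=\frac34+\frac{\kappa+\kappa'}{4(1+\kappa)}\in\Big[\frac34,1\Big).$$

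The magnon chemical potential $-h_+$ and the phase lag $\phi_+$ are given by

$$h_+=\frac{q_0z}{(1+\kappa)(1-r\sigma)},\qquad \sin\phi_+=-\frac{q_0}{\kappa U}\left[\beta_2\,\frac{1-r+rz^4}{1-r+rz^2}+\beta_{\rm L}\sigma\right].\tag{15}$$

Small oscillations around $S_+$ have frequency $\Omega=\sqrt{\kappa U\sigma\delta_+}$. Their amplitude decays at the rate

$$\gamma_+=q_0z\left[2\beta_{\rm L}\sigma+\beta_2\,\frac{P(\sigma)}{2(1-r\sigma)}\right],\tag{16}$$

where

$$P(\sigma)=2-(3+2r)\sigma+5r\sigma^2-(p-1)\,\sigma\,(1-2r+r\sigma).\tag{17}$$

DM2 would give $\gamma_+=\beta_2q_0z$. Under conditions (14), $P>0$ for $0<\sigma<1$. Hence $\gamma_+$ has the sign of $z$, which is the sign of $-\delta$.

For the polar state the threshold can be found at any damping within Eqs. (13). The state $S_1$ is linearly unstable exactly when

$$(\delta+2U)^2<4\big(\kappa^2U^2-\beta_2^2q_0^2\big).\tag{18}$$

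The interval in the table is the zero-damping limit of this condition.

### B. Weak driving of a cloud with long memory

We now drop assumption (iii) and take $\eta\ll1$. The coefficients become spectral functions $\Gamma_0(\nu)$ and $\Gamma_1(\nu)$, which we assume positive but otherwise arbitrary. Appendix D shows that near $S_+$ the phase obeys the equation of a resistively and capacitively shunted junction,

$$\ddot\phi+\gamma_J\dot\phi+\Omega^2\sin\phi=-2U\mathcal F ,\tag{19}$$

where $\mathcal F>0$ is the undriven drift $\dot z$. As the locked population approaches one, $\gamma_J\to2\beta_2q_0$, with

$$\beta_2=\frac1L\,\frac{\Gamma_1(0)\,\Gamma_1(2q_0)}{\Gamma_1(0)+\Gamma_1(2q_0)} .\tag{20}$$

The two conductances add in series, since each magnon absorbed at frequency $2q_0$ must be replaced by one created at frequency zero. For a flat spectrum we recover $\beta_2=\Gamma_1/2L$.

By continuity, there is a $z_*<1$ such that $S_+$ is stable for $z_*<z<1$. The value of $z_*$ depends on the spectrum, and $z_*=0$ under assumption (iii).

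## V. Hysteretic behavior

In the short-memory regime, $S_1$ and $S_+$ are both stable for $-\delta_-<\delta<0$.

When $\delta$ is lowered slowly from positive values, the gas stays in $S_1$ down to $\delta=-\delta_-$. Beyond this point the only stable stationary state is $S_+$, which starts at $n_0=1/(1+\kappa)$.

When $\delta$ is raised from below $-\delta_+$, the state $S_+$ emerges continuously from the pole. It remains stable until $\delta=0$, where $n_0=1/2$. The two branches form the loop observed in Ref. [5]. Its width $2U(1-\kappa)$ does not depend on the transport coefficients.

With long memory and weak driving, $S_1$ is stable when the locked state lies at $z<(1-\kappa)/(1+\kappa)$. For small enough $\kappa$, this range overlaps $z_*<z<1$. Bistability therefore does not rely on assumption (iii).

## VI. Conclusion

We have derived a dissipative spin-mixing equation for a driven spin-1 gas from its many-body Hamiltonian. Under assumptions (i)–(iii), this answers the question raised in Ref. [5]. The shunt of DM2 is the conversion between thermal magnons and phonons, and its strength is given by Eq. (9). The derivation also adds a Landau channel and a dynamical magnon chemical potential. Neither changes the stability diagram, but both enter the measurable quantities (11), (15) and (16).

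Some points remain open. We have not evaluated Eq. (9) for the trap of Ref. [5], or established that the experiment satisfies assumptions (ii) and (iii). At strong driving we have classified the stationary states but have not excluded other attractors. The anomalous point that Ref. [5] reports at $q_0\approx3U$ lies outside our regime.

## Appendix A: Derivation of the dissipative equation

### 1. Second-order response

We work in the frame generated by $-q(t)\hat L_z$, where the Hamiltonian is $H_0+V(t)$. The rate of change of $\hat{\mathbf L}$ is the operator $\mathbf I=i[V,\hat{\mathbf L}]$. The explicit time dependence of $V$ is $\partial_tV=qI_z$.

At time $t_0$ the gas is in the state $\rho\propto e^{-G/T}$, with $G=H_0-h\,\mathbf s\cdot\hat{\mathbf L}$ and the orientation $\mathbf s$ held fixed. The Kubo product is

$$(X;Y)=\int_0^{1/T}d\lambda\,\langle e^{\lambda G}Ye^{-\lambda G}X\rangle .$$

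In the interaction picture with respect to $H_0$, we have two identities:

$$-i[V,\rho]=-\rho\int_0^{1/T}\!d\lambda\;e^{\lambda G}\,i[G,V]\,e^{-\lambda G},\qquad i[G,V]=\frac{dV}{dt}-(q\,\mathbf e_z-h\,\mathbf s)\cdot\mathbf I .$$

Integrating $\dot\rho=-i[V,\rho]$ to first order gives the second-order current

$$\langle I_i\rangle^{(2)}=-\big(I_i(t);V(t)\big)+\big(I_i(t);V(t_0)\big)+\int_{t_0}^t\!dt'\,\big(I_i(t);I_j(t')\big)\,\big[q(t')\mathbf e_z-h\mathbf s\big]_j .\tag{A1}$$

As usual [12], the projections of $\mathbf I$ and $V$ on conserved quantities only update the first-order current as those quantities evolve. We evaluate that current at the instantaneous $\mathbf L$ and use $\delta\mathbf I$ and $\delta V$ in Eq. (A1).

The second term then vanishes for $t-t_0\gg\tau_c$. The first is the torque due to the static energy shift $-\frac12(\delta V;\delta V)$. Under assumption (iii), the third becomes $\Lambda(q\mathbf e_z-h\mathbf s)$, with

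$$\Lambda_{ij}=\int_0^\infty d\tau\,\big(\delta I_i(\tau);\delta I_j\big).$$

Because $h$ is of order $q$, the correlation functions may be evaluated at $h=0$.

### 2. The friction tensor

The commutation relations give $\mathbf I=4g_s\int:\!\ell_x\,(\mathbf e_x\times\boldsymbol\ell)\!:$. Choose the frame $(\mathbf e_1,\mathbf e_2,\mathbf s)$ so that $\mathbf e_x=\cos\vartheta\,\mathbf s+\sin\vartheta\,\mathbf e_1$, and let $\mathbf e_\perp=\sin\vartheta\,\mathbf s-\cos\vartheta\,\mathbf e_1$. Then

$$\ell_x=\ell_3\cos\vartheta+\ell_1\sin\vartheta,\qquad \mathbf e_x\times\boldsymbol\ell=(\ell_1\cos\vartheta-\ell_3\sin\vartheta)\,\mathbf e_2+\ell_2\,\mathbf e_\perp .$$

Multiplying out,

$$\mathbf I=\mathbf e_2\big(X_1\cos2\vartheta-X_0\sin2\vartheta+\tfrac12X_2\sin2\vartheta\big)+\mathbf e_\perp\big(X_1'\cos\vartheta+X_2'\sin\vartheta\big).\tag{A2}$$

The additional operators are

$$X_1'=4g_s\!\int\!:\!\ell_2\ell_3\!:\,,\qquad X_2=2g_s\!\int\!:\!\ell_1^2-\ell_2^2\!:\,,\qquad X_2'=4g_s\!\int\!:\!\ell_1\ell_2\!:\,.$$

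The state $\rho$ is invariant under rotations about $\mathbf s$. Only $X_0$ therefore has a mean value, $\langle X_0\rangle=K$. It gives $\langle\mathbf I\rangle=2Kx\,\mathbf e_x\times\mathbf s$, the coherent term of Eq. (6).

By the same invariance, operators with different subscripts are uncorrelated, and $X_1$ and $X_1'$ have the same autocorrelation. The operators $X_2$ and $X_2'$ change the magnon number by two and drop out by assumption (ii). The symmetric part of $\Lambda$ is thus

$$\Lambda=\big(\Gamma_0\sin^22\vartheta+\Gamma_1\cos^22\vartheta\big)\,\mathbf e_2\mathbf e_2^{\mathsf T}+\Gamma_1\cos^2\vartheta\;\mathbf e_\perp\mathbf e_\perp^{\mathsf T}.\tag{A3}$$

Substituting $x=\cos\vartheta$ and $\mathbf w=-\sin\vartheta\,\mathbf e_2$ gives Eq. (7).

### 3. Reversible terms

The cross-correlation of $X_1$ and $X_1'$ is antisymmetric. It adds to Eq. (6) a term proportional to $x(2x^2-1)\,\mathbf e_x\times(q\mathbf e_z-h\mathbf s)$.

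For $q(t)$ even in time, this term respects the reversal symmetry $(y,t)\to(-y,-t)$ of the coherent motion. So do the static energy shift and the higher-order coherent corrections to the secular equations. The symmetric part (A3) breaks it.

A symmetric fixed point of a reversible flow has eigenvalues in pairs $\pm\lambda$, and symmetric closed orbits do not drift. The reversible terms therefore shift frequencies and thresholds slightly but produce no damping.

### 4. Bogoliubov expressions

Let $\psi_\parallel=\sqrt{n_c}+\delta\psi$ and $\psi_\perp$ be the fields along and opposite to $\mathbf s$, with $n_c$ the condensate density. We expand them in real modes,

$$\delta\psi=\sum_i(u_ib_i+v_ib_i^\dagger),\qquad \psi_\perp=\sum_jm_jd_j .$$

The $m_j$ are eigenfunctions, with eigenvalues $\varepsilon_j$, of the Gross–Pitaevskii operator $\mathcal H$, which obeys $\mathcal H\sqrt{n_c}=0$. To quadratic order,

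$$\delta X_1=X_1-2U\hat L_1=\int\big[(g_sn_c-U)\sqrt{n_c}+(2g_sn_c-U)\,\delta\psi^\dagger+g_sn_c\,\delta\psi\big]\psi_\perp+{\rm h.c.}$$

The term linear in $\psi_\perp$ is off resonance, but it contributes through the vertex $g_n\sqrt{n_c}(\delta\psi+\delta\psi^\dagger)\psi_\perp^\dagger\psi_\perp$ of $H_0$. For a slow perturbation $\lambda\,\delta X_1$, we remove it by the shift $\psi_\perp\to\psi_\perp-\lambda\zeta$, where

$$\mathcal H\zeta=(g_sn_c-U)\sqrt{n_c}.$$

This equation is solvable because $U=g_s\int n_c^2/N$. The shift adds $-g_n\sqrt{n_c}\,\zeta\,(\delta\psi+\delta\psi^\dagger)$ inside the bracket.

The Bogoliubov equations imply

$$g_n\int m_jn_c(u_i+v_i)=(E_i-\varepsilon_j)\int m_ju_i ,$$

which vanishes on the energy shell. The coefficient of $b_i^\dagger d_j$ is therefore

$$M_{ij}=\int m_j\big[(g_sn_c-U)\,u_i-g_n\sqrt{n_c}\,\zeta\,(u_i+v_i)\big].\tag{A4}$$

By the same identity, $M_{ij}$ is unchanged when a multiple of $\sqrt{n_c}$ is added to $\zeta$. Inserting $\sum_{ij}M_{ij}b_i^\dagger d_j+{\rm h.c.}$ in Eq. (8), with $2L\simeq N$, gives Eq. (9). The delta function is smoothed over neighboring levels, as in the theory of Landau damping in traps [17].

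To estimate $p$, we use $K\simeq\frac{g_s}{2}\int(n_c^2-4n_cn_m)$, where $n_m$ is the magnon density. Move one atom from a rigid condensate into a magnon mode. Let $o$ be the mean of $n_c$ in that mode divided by its mean in the condensate. Then $\delta K/K=-(2+4o)/N$ and $\delta L/L=-2/N$, so $p=1+2o$. Magnons outside the condensate give $p=1$. A uniform gas gives $p=3$, the known law for uniaxial anisotropy [18].

## Appendix B: Secular equations

Let $C=\Gamma_1+4(\Gamma_0-\Gamma_1)x^2$. The dissipative parts of Eq. (6) are

$$L\dot z=\Gamma_1x^2(q\sigma-hzx^2)+Cqy^2,$$

$$L\dot\theta=-\frac{2xy}{\sigma}\big(\Gamma_1hx^2+Cqz\big),$$

$$\dot L=\Gamma_1x^2\big[qz-h(1-x^2)\big].$$

Two different averages are needed.

**Terms containing $q(t)$.** At fixed $\phi$ we have $q=-\dot\theta/2+\delta/2$. Up to $O(\delta)$, the time average of $q(t)f(\theta)$ is therefore $q_0$ times the uniform average of $f$ over $\theta$. The uniform averages of $x^2$, $y^2$, $x^2y^2$ and $Cxy$ are $\sigma/2$, $\sigma/2$, $\sigma^2/8$ and $0$.

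**All other terms.** The Jacobi–Anger expansion gives $\overline{e^{i\theta}}=\kappa e^{i\phi}$ and $\overline{e^{2i\theta}}=\kappa'e^{2i\phi}$. Hence

$$\overline{x^2}=\sigma A,\qquad \overline{x^4}=\sigma^2B,\qquad \overline{x^3y}=-\frac{\sigma^2}{2}\frac{dB}{d\phi}.$$

The coherent parts are $\dot z=U\sigma\sin\theta$ and $\dot\theta=-2q-2Uz(1+\cos\theta)$. Collecting all terms gives Eqs. (13). Setting $\kappa=\kappa'=0$ gives Eq. (10).

## Appendix C: Stability of the stationary solutions

### 1. The locked states

As the damping tends to zero, Eqs. (13a) and (13b) require $\sin\phi=0$ and $z=-\delta/\delta_\pm$. At $\phi=0$, Eq. (13c) gives $h_+$, and Eq. (13a) at first order gives $\phi_+$.

Without damping, the Jacobian at $S_+$ in the variables $(z,\phi,L)$ is

$$\begin{pmatrix}0&\kappa U\sigma&0\\-\delta_+&0&-\delta_+\xi\\0&0&0\end{pmatrix},\qquad \xi=\frac{(p-1)z}{L}.$$

Its eigenvalues are $\pm i\Omega$ and $0$. At $S_-$, the entry $\kappa U\sigma$ changes sign and $\delta_+$ becomes $\delta_-$. One eigenvalue is then real and positive, so $S_-$ is unstable.

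At $S_+$, the left and right null vectors are $(0,0,1)$ and $(-\xi,0,1)$. To first order in the damping, the zero eigenvalue becomes

$$\lambda_3=\partial_L\dot L-\xi\,\partial_z\dot L .$$

Equation (13c) at $h=h_+$ gives

$$\partial_L\dot L=-\frac{\Gamma_1\sigma(A-\sigma B)}{\chi},\qquad \partial_z\dot L=\frac{\Gamma_1\sigma q_0}{2}\,\frac{1-2r+r\sigma}{1-r\sigma}.\tag{C1}$$

The last fraction has modulus at most one for $r,\sigma\le1$. Also $A-\sigma B\ge A-B=(1-\kappa')/8$ at $\phi=0$. The third condition in (14) therefore gives $\lambda_3<0$. The same inequality makes the stationarity conditions nondegenerate, so $S_+$ persists at small nonzero damping by the implicit function theorem.

Subtracting $\lambda_3$ from the trace of the Jacobian gives the real part of the other two eigenvalues:

$$-2\gamma_+=\partial_z\dot z+\partial_\phi\dot\phi+\xi\,\partial_z\dot L .\tag{C2}$$

The coherent flow has zero divergence everywhere, so the displacement of the fixed point does not contribute at this order. Using $d^2B/d\phi^2+4B=3A$, we find

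$$L\big(\partial_z\dot z+\partial_\phi\dot\phi\big)=-q_0z(\Gamma_1+2\Gamma_0\sigma)+\Gamma_1h\sigma\,(3A-5\sigma B).$$

Substituting $h=h_+$, $B=rA$ and Eq. (C1) in Eq. (C2) gives Eqs. (16) and (17).

It remains to show that $P>0$. It is affine in $r$ at fixed $p$, and affine in $p$ at fixed $r$. It therefore suffices to check the four corners of the rectangle $3/4\le r\le1$, $0\le p\le6$:

| | $p=0$ | $p=6$ |
|---|---|---|
| $r=3/4$ | $2-5\sigma+\frac92\sigma^2$ | $2-2\sigma$ |
| $r=1$ | $2-6\sigma+6\sigma^2$ | $2$ |

The two quadratics have discriminants $-11$ and $-12$. All four entries are thus positive for $\sigma<1$, and $S_+$ is stable for $z>0$ and unstable for $z<0$.

### 2. The poles

Let $a=\sqrt\sigma\,e^{i\phi/2}$. Near $z=1$, the terms in $h$ and $\Gamma_0$ are cubic in $a$, and

$$\dot a=-\big[\beta_2q_0+i(\delta/2+U)\big]a-i\kappa Ua^* .$$

The eigenvalues are $-\beta_2q_0\pm\sqrt{\kappa^2U^2-(\delta/2+U)^2}$, which gives Eq. (18). When both have negative real part, $a$ decays exponentially. The length $L$ then converges, since $\dot L=O(|a|^2)$.

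Near $z=-1$, the eigenvalues are $+\beta_2q_0\pm\sqrt{\kappa^2U^2-(\delta/2-U)^2}$. Hence $S_0$ is always unstable.

## Appendix D: Weak driving with memory

For $\eta\ll1$ we evaluate the friction at $\Delta q=0$, with $\theta=-2q_0t$. Take $\mathbf e_1$ and $\mathbf e_2$ along the meridian and the parallel through $\mathbf s$, and let $X_\pm=X_1\pm iX_1'$. The operator $X_+$ removes one magnon. The retained anisotropic part of $V$ is

$$\frac\sigma2(1+\cos\theta)X_0+\frac{\sqrt\sigma}{8}\Big\{\big[(1+z)e^{i\theta}+2z-(1-z)e^{-i\theta}\big]X_++{\rm h.c.}\Big\}.$$

Define the spectral functions

$$\Gamma_0(\nu)=\tfrac12\int d\tau\,e^{i\nu\tau}\big(\delta X_0(\tau);\delta X_0\big),\qquad \Gamma_1(\nu)=\tfrac14\int d\tau\,e^{i\nu\tau}\big(\delta X_-(\tau);\delta X_+\big).$$

The term $e^{im\theta}X_+$ raises $L$ by 1, raises $L_z$ by $2m$, and gives the energy $2mq_0$ to the gas. By the golden rule and detailed balance, its net rate is $W_m=c_m(2mq_0-h)$, with

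$$c_{\pm1}=\frac{\sigma(1\pm z)^2}{16}\,\Gamma_1(\pm2q_0),\qquad c_0=\frac{\sigma z^2}{4}\,\Gamma_1(0).$$

Including the $X_0$ term, the dissipative rates are

$$\dot L=\mathcal R\equiv\sum_mW_m,\qquad \dot z=\mathcal F\equiv\frac1L\Big[\sum_m(2m-z)W_m+\tfrac12q_0\sigma^2\,\Gamma_0(2q_0)\Big].$$

For flat spectra these reduce to Eq. (10), which checks Eq. (7) by a second route.

Stationarity of $L$ gives $h=2q_0(c_1-c_{-1})/\sum_mc_m$. Then

$$L\mathcal F=4q_0\,\frac{4c_1c_{-1}+c_0(c_1+c_{-1})}{c_1+c_0+c_{-1}}+\tfrac12q_0\sigma^2\,\Gamma_0(2q_0)>0 .$$

Near the resonance, write $z=z_+(L)+\epsilon$, with $z_+=-\delta/2U(L)$ and $\epsilon=O(\sqrt\kappa)$. To leading order,

$$\dot\phi=-2U\epsilon,\qquad \dot\epsilon=\kappa U\sigma\sin\phi+\mathcal F+\xi\mathcal R .$$

At weak damping, $h$ is constant over one oscillation. Expanding to first order in $\epsilon$ gives Eq. (19), with

$$\gamma_J=-\partial_z\mathcal F-\xi\,\partial_z\mathcal R ,$$

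where the derivatives are taken at fixed $h$. The remaining mode is stable for small $\chi$, because $\partial_h\mathcal R<0$.

As $z\to1$, we have $c_{-1}=O(\sigma^3)$ and

$$h\to\frac{2q_0\,\Gamma_1(2q_0)}{\Gamma_1(0)+\Gamma_1(2q_0)} .$$

Both $\mathcal R$ and $\mathcal F$ contain an overall factor $\sigma$. Since $\mathcal R=0$ at the fixed point, $\partial_z\mathcal R=O(\sigma)$. Moreover,

$$\frac{\mathcal F}{\sigma}\to\frac{\Gamma_1(2q_0)(2q_0-h)+\Gamma_1(0)\,h}{4L}=\beta_2q_0 ,$$

with $\beta_2$ given by Eq. (20). Hence $\gamma_J\to2\beta_2q_0>0$. The same limit gives the damping rate of the amplitude $a$ at the pole, so Appendix C2 applies to $S_1$ with this value of $\beta_2$.
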